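\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LG}{\mathfrak{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[An optimal form of Hoffman's conjecture]
{An optimal form of Hoffman's conjecture for edge-signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Greaves, Koolen, Munemasa, Sano, and Taniguchi proved that if a connected edge-signed graph has smallest eigenvalue greater than $-2$, then this eigenvalue strictly decreases when one diagonal entry is changed to $-1$. This settled a conjecture of Hoffman.
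We drop the hypothesis on the eigenvalue and bound the size of the diagonal entry needed to force a decrease. Our bounds are optimal at every limit point of the smallest eigenvalues of graphs.
In particular, apart from explicit exceptions at $-2$, Hoffman's inequality holds down to $-2.01980\ldots$ and no further.
In the original range we find the optimal bound for the size of the decrease, together with the extremal graphs.
\end{abstract}
\maketitle

\section{Introduction}

We write $\lambda_1(M)$ for the smallest eigenvalue of a real symmetric matrix $M$. For a graph or edge-signed graph $G$ with adjacency matrix $A(G)$, we put $\lambda_1(G)=\lambda_1(A(G))$.
Cameron, Goethals, Seidel, and Shult \cite{CGSS} described the graphs with $\lambda_1\geqslant-2$ by means of root systems.
Those with $\lambda_1>-2$ were classified by Doob and Cvetkovi\'c \cite{DC} and, in the edge-signed case, by Greaves, Koolen, Munemasa, Sano, and Taniguchi \cite{GKMST}.
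Recent work reaches past $-2$ as far as $-\lambda^*$, where
\[
\lambda^*=\rho^{1/2}+\rho^{-1/2}=2.01980\ldots
\]
and $\rho$ is the real root of $x^3=x+1$.
Jiang and Polyanskii \cite{JP} showed that the limit points below $-2$ of the smallest eigenvalues of graphs form the interval $(-\infty,-\lambda^*]$. Acharya and Jiang \cite{AJ} classified the connected graphs with $-\lambda^*<\lambda_1<-2$.

For $v\in V(G)$ and $t\geqslant0$, let $A_t(G,v)$ be the matrix obtained from $A(G)$ by changing its $(v,v)$-entry to $-t$, and put $\hat A(G,v)=A_1(G,v)$.
Hoffman \cite{Hof} proved that each limit point above $-2$ of the smallest eigenvalues of graphs has the form $\lambda_1(\hat A(G,v))$, where $G$ is the line graph $\LG(T)$ of a tree $T$ and $v$ is an end-edge of $T$. He conjectured that all such pairs satisfy
\begin{equation}\label{eq:Hof}
\lambda_1(\hat A(G,v))<\lambda_1(G).
\end{equation}
The conjecture was proved in \cite[Theorem 1]{GKMST}. In \cite[Theorem 15]{GKMST} it was extended to every vertex of a connected edge-signed graph with $\lambda_1(G)>-2$.

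Here we ask how far the entry $-1$ and the hypothesis $\lambda_1(G)>-2$ can be relaxed, and how small the gap in \eqref{eq:Hof} can be.
Define the \textbf{threshold} of $G$ at $v$ by
\[
\tau(G,v)=\max\{t\geqslant0 : \lambda_1(A_t(G,v))=\lambda_1(G)\}.
\]
Then $\lambda_1(A_t(G,v))<\lambda_1(G)$ exactly when $t>\tau(G,v)$, and \eqref{eq:Hof} says that $\tau(G,v)<1$.

One family needs separate treatment. For $k,l\geqslant0$, the edge-signed graph $\cY_{k,l}$ consists of two disjoint paths $v_0\cdots v_k$ and $w_0\cdots w_l$, together with two adjacent vertices $u,u'$ that are both joined to $v_0$ and to $w_0$. Its only $(-)$-edge is $u'w_0$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected edge-signed graph with at least two vertices, let $v\in V(G)$, and put $\lambda=-\lambda_1(G)$.
\begin{enumerate}
\item If $\lambda<2$, then $\tau(G,v)\leqslant\lambda-1$.
\item If $\lambda=2$, then $\tau(G,v)\leqslant4/3$.
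\item If $2<\lambda<\lambda^*$, then $\tau(G,v)<(\lambda-\sqrt{\lambda^2-4})/2$.
\item If $\lambda\geqslant\lambda^*$, then $\tau(G,v)\leqslant(\lambda+\sqrt{\lambda^2-4})/2$, unless $(G,v)$ is switching equivalent to $(\cY_{k,l},v_k)$ for some $k\geqslant0$ and $l\geqslant1$.
\end{enumerate}
\end{theorem}

The range of part (iii) contains no limit point, and we do not claim that this part is sharp. The other three are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item If $-\lambda>-2$ is a limit point of the smallest eigenvalues of graphs, then some connected graph with smallest eigenvalue $-\lambda$ has a vertex with threshold $\lambda-1$.
\item We have $\lambda_1(\cY_{0,0})=-2$ and $\tau(\cY_{0,0},v_0)=4/3$.
\item For all $\lambda$ in a dense subset of $[\lambda^*,\infty)$, the thresholds of connected unsigned graphs with smallest eigenvalue $-\lambda$ have supremum $(\lambda+\sqrt{\lambda^2-4})/2$.
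\item If $l\geqslant1$ and $\lambda=-\lambda_1(\cY_{k,l})$, then $2<\lambda<\sqrt5$ and
\[
\frac{\lambda+\sqrt{\lambda^2-4}}2<\tau(\cY_{k,l},v_k)\leqslant\lambda-\frac2{\lambda+1},
\]
with equality on the right when $k=0$.
\end{enumerate}
\end{theorem}

These two theorems give the exact range of Hoffman's inequality.

\begin{corollary}\label{cor:range}
Let $G$ be a connected edge-signed graph with $\lambda_1(G)>-\lambda^*$, and let $v\in V(G)$. Then \eqref{eq:Hof} fails if and only if $\lambda_1(G)=-2$ and $G$ has an integral representation in which some coordinate is nonzero at $v$ alone.
For every $\varepsilon>0$, inequality \eqref{eq:Hof} fails for some connected unsigned graph with smallest eigenvalue in $(-\lambda^*-\varepsilon,-\lambda^*)$.
\end{corollary}

Our other main result concerns the size of the gap. Let $T_k$ be the tree obtained by attaching an end-edge $e_k$ to the middle vertex of a path with $2k$ edges.

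\begin{theorem}\label{thm:gap}
Let $G$ be a connected edge-signed graph with at least six vertices and $\lambda_1(G)=-\lambda>-2$, and let $v\in V(G)$. Write $\lambda=2\cos(\pi/h)$ with $h\geqslant3$ real. Given $t$ with $\lambda-1<t\leqslant1$, let $\theta$ be the unique solution in $(0,\pi/h)$ of
\begin{equation}\label{eq:theta}
t=2\cos\theta-1+\tan(\theta/2)\cot(h\theta/2).
\end{equation}
Then $\lambda_1(A_t(G,v))\leqslant-2\cos\theta$. Equality holds if and only if $(G,v)$ is switching equivalent to $(\LG(T_k),e_k)$ for some $k$.
\end{theorem}

In Hoffman's case $t=1$, equation \eqref{eq:theta} reads $2\sin\theta\tan(h\theta/2)=1$.

\begin{corollary}\label{cor:gap}
The minimum of $\lambda_1(G)-\lambda_1(\hat A(G,v))$, over all connected $n$-vertex edge-signed graphs $G$ with $\lambda_1(G)>-2$ and all $v\in V(G)$, is $(8\pi^2+o(1))\,n^{-3}$.
\end{corollary}

Section~\ref{sec:pre} fixes the terminology. Section~\ref{sec:class} contains our main tool, a structure theorem for the pairs with $\lambda_1(A_q(G,v))\geqslant-q-q^{-1}$. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:Hof} and prove Theorem~\ref{thm:gap} in Section~\ref{sec:gap}. The examples for Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:ext}.

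\section{Rooted graphs and representations}\label{sec:pre}

An \textbf{edge-signed graph} is a finite simple graph in which each edge is labelled $(+)$ or $(-)$. The corresponding entries of its adjacency matrix are $1$ and $-1$. \textbf{Switching} conjugates this matrix by a diagonal matrix with diagonal entries $\pm1$.
A \textbf{rooted graph} $(G,v)$ is a connected edge-signed graph with a chosen vertex. Two rooted graphs are \textbf{switching equivalent} if they differ by a switching and a root-preserving isomorphism. This relation preserves the spectrum of $A_t(G,v)$, and we identify equivalent rooted graphs.
An \textbf{integral representation} of $G$ is a family of vectors in some $\Z^m$ with Gram matrix $A(G)+2I$.
We write $M\succeq0$ if $M$ is positive semidefinite. The standard basis vectors are denoted by $\be_i$, and $E_{ii}=\be_i\be_i^\top$.

Let $H$ be a connected simple graph with oriented incidence matrix $B$. We denote by $\LG^\pm(H)$ the edge-signed graph with adjacency matrix $B^\top B-2I$. Up to switching it does not depend on the orientation, and it is the line graph $\LG(H)$ when $H$ is bipartite.
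A rooted graph is \textbf{graphic} if it has the form $(\LG^\pm(H),e)$, where $e$ is an \textbf{end-edge} of $H$, that is, an edge with an end of valency $1$. If $(G,v)$ is graphic, then $\lambda_1(G)\geqslant-2$. For example, $(\cY_{k,0},v_k)$ is graphic, with $H$ a triangle with a pendant path.

\begin{lemma}\label{lem:pendant}
Let $G'$ be obtained from $G$ by joining a new vertex $v'$ to $v$. If $t>0$ and $A_t(G,v)+\lambda I\succeq0$, then $A_{\lambda-1/t}(G',v')+\lambda I\succeq0$.
\end{lemma}
\begin{proof}
The second quadratic form is the sum of the first and $t(x_v\pm x_{v'}/t)^2$.
\end{proof}

This leads to the recurrence
\begin{equation}\label{eq:rec}
t_{j+1}=\lambda-1/t_j .
\end{equation}
If $\lambda=q+q^{-1}$ with $q>1$, then its fixed points are $q^{\pm1}=(\lambda\pm\sqrt{\lambda^2-4})/2$, and $t_j$ converges monotonically to $q$ whenever $t_0>q^{-1}$.

For $q>1$, we call $(G,v)$ \textbf{$q$-admissible} if $A_q(G,v)+(q+q^{-1})I\succeq0$. This matrix is then the Gram matrix of vectors $\bx_u$, $u\in V(G)$, with
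\[
\norm{\bx_v}^2=q^{-1},\qquad \norm{\bx_u}^2=q+q^{-1}\quad(u\neq v).
\]

\begin{lemma}\label{lem:path}
Let $(G,v)$ be $q$-admissible and let $v=u_0,u_1,\dots,u_k$ be an induced path. Choose $\bz_j=\pm\bx_{u_j}$ so that $(\bz_{j-1},\bz_j)=-1$, and put $\by_0=\bz_0$ and $\by_j=\bz_j+q\by_{j-1}$. Then $\by_0,\dots,\by_k$ are pairwise orthogonal, $\norm{\by_j}^2=q^{-1}$, and
\[
\sum_{j=0}^k(\bx_w,\by_j)^2\leqslant1+q^{-2}\qquad\text{for all }w\in V(G).
\]
\end{lemma}
\begin{proof}
We have $(\bz_j,\by_{j-1})=-1$, and $(\bz_j,\by_i)=0$ for $i<j-1$. The first two assertions follow by induction on $j$. The third is Bessel's inequality.
\end{proof}

The following result, whose proof is computer-assisted, is used only for Theorem~\ref{thm:main}(iii) and the corresponding range of Corollary~\ref{cor:range}.

\begin{theorem}[{\cite[Section 3]{JP}}]\label{thm:JP}
For each $\lambda\in(2,\lambda^*)$, there are only finitely many connected edge-signed graphs $G$ with $-\lambda\leqslant\lambda_1(G)<-2$.
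\end{theorem}

\section{Classification of admissible rooted graphs}\label{sec:class}

When $q=1$, the vectors $\bx_u$ generate an integral lattice, and this is the basis of \cite[Theorem 13]{GKMST}. For general $q$ there is no such lattice, but the structure is more rigid. For unsigned graphs and $q=\rho^{1/2}$, the next theorem is essentially due to Acharya and Jiang \cite{AJ}, who showed that the rooted graphs in their augmented path extensions are line graphs of bipartite graphs. Put $\phi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:class}
Let $(G,v)$ be a $q$-admissible rooted graph.
\begin{enumerate}
\item If $q>\phi$, then $G$ is a path with end $v$.
\item If $3/2<q<\phi$, then $(G,v)$ is graphic or is $(\cY_{k,l},v_k)$ for some $k,l$.
\item If $1<q\leqslant3/2$, then $(G,v)$ is graphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $A=A(G)$ and $\lambda=q+q^{-1}$.

(i) Suppose that $G$ is not a path with end $v$. Starting at $v$, walk on for as long as there is exactly one unvisited neighbour. This gives an induced path $u_0,\dots,u_k$ in which only $u_k$ has neighbours off the path, and it has $d\geqslant2$ of them. Take $\by_k$ from Lemma~\ref{lem:path}, and switch so that $(\bx_u,\by_k)=1$ for each of these neighbours $u$. The vectors $\bp_u=\bx_u-q\by_k$ satisfy
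\[
\norm{\bp_u}^2=q^{-1},\qquad(\bp_u,\bp_{u'})=A_{uu'}-q\quad(u\ne u').
\]
The Cauchy--Schwarz inequality forces $A_{uu'}=1$. Then $\norm{\sum_u\bp_u}^2\geqslant0$ gives
\begin{equation}\label{eq:d}
(d-1)q(q-1)\leqslant1.
\end{equation}
Hence $q\leqslant\phi$.

(ii) A path rooted at an end is graphic, so we may keep the notation of (i). By \eqref{eq:d} we have $d=2$. Call the two neighbours $u,u'$, and let $W$ be the set of vertices other than $u_0,\dots,u_k,u,u'$. Since $\lambda<\sqrt5$ and
\[
\norm{\bp_u+\bp_{u'}}^2=2(q^{-1}+1-q)<1/3,
\]
the integer $(\bx_w,\bp_u+\bp_{u'})=A_{wu}+A_{wu'}$ vanishes for each $w\in W$. It follows that the subgraph $G'$ induced on $W\cup\{u\}$ is connected. Moreover, the vector $(\bx_u-\bx_{u'})/2$ has inner product $A_{wu}$ with $\bx_w$, and its squared norm is $(\lambda-1)/2<\phi^{-1}$. Increasing diagonal entries preserves positive semidefiniteness, so $(G',u)$ is $q'$-admissible for $q'$ slightly greater than $\phi$. By (i), $G'$ is a path with end $u$. If $W=\emptyset$, then $G$ is the line graph of a tree in which $v$ is an end-edge. Otherwise $(G,v)=(\cY_{k,l},v_k)$ with $l=|W|-1$.

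(iii) We use induction on $|V(G)|$, the case of one vertex being trivial. Let $w$ be a vertex at maximum distance from $v$. Then $G-w$ is connected, so we may assume that $G-w=\LG^\pm(H)$ and $v=rs$, where $r$ has valency $1$ in $H$.
For an edge $ij$ of $H$, let $\bx_{ij}$ be its vector if it is oriented from $i$ to $j$, and the negative of its vector otherwise. For distinct edges we then have
\[
(\bx_{ij},\bx_{i'j'})=(\be_j-\be_i,\be_{j'}-\be_{i'}).
\]
Put $b(i,j)=(\bx_w,\bx_{ij})\in\{0,\pm1\}$.

A path of $H$ starting at $r$ gives an induced path of $G$ starting at $v$. If the values of $b$ along it begin with $0,\dots,0,1,b'$, then $(q+b')^2\leqslant q^{-2}$ by Lemma~\ref{lem:path}, so $b'=-1$. If a further value $b''$ follows, then $(q^2-q+b'')^2\leqslant q^{-2}$, so $b''\neq1$. We record this as follows.
\begin{itemize}
\item[$(*)$] If the first nonzero value of $b$ along a path from $r$ is $\epsilon$, then the next value, if any, is $-\epsilon$, and the one after that, if any, is not $\epsilon$.
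\end{itemize}
Let $Z$ be the set of vertices of $H$ that can be reached from $r$ along edges with $b=0$, and let $S$ be a tree on $Z$ made of such edges. Let $U$ be the set of vertices outside $Z$ that have a neighbour in $Z$.

\smallskip
\noindent\emph{Step 1: $b$ vanishes on every edge inside $Z$.}
An edge on which it does not vanish closes a cycle $c_0c_1\cdots c_{m-1}$ with $S$, where $c_0$ is the vertex nearest to $r$ in $S$. Reversing the cycle if necessary, we may assume that the edge is $c_jc_{j+1}$ with $j\leqslant(m-1)/2$. Follow $S$ from $r$ to $c_0$ and continue through $c_1,\dots,c_{m-1}$. By $(*)$, the edge $c_jc_{j+1}$ is the last edge of this path. Hence $m=3$.
The three edges of the cycle, together with $w$, now induce in $G-v$ a triangle with a pendant vertex. After switching, all its edges are $(-)$-edges. Its smallest eigenvalue is $-\sigma$, where $\sigma$ is the largest root of $x^3-x^2-3x+1$. This polynomial takes the value $-5/216$ at $13/6$, so $\sigma>13/6\geqslant\lambda$. This contradicts $A(G-v)+\lambda I\succeq0$.

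\smallskip
\noindent\emph{Step 2: the remaining values of $b$.}
For $i\in U$, choose a neighbour $i^-\in Z$ as near as possible to $r$ in $S$. Let $P_i$ be the path that follows $S$ from $r$ to $i^-$ and then ends at $i$. Put $f(i)=b(i^-,i)=\pm1$. No other neighbour of $i$ lies on $P_i$, so $(*)$ gives
\begin{equation}\label{eq:f}
b(j,i)=f(i)\qquad\text{for every neighbour $j$ of $i\in U$.}
\end{equation}
Next, every edge of $H$ has an end in $Z\cup U$. Indeed, let $v=u_0,\dots,u_d\neq w$ be a shortest path in $G$, with $d\geqslant1$. By the choice of $w$, this path avoids $w$, and none of $u_0,\dots,u_{d-2}$ is adjacent to $w$. So $u_{d-1}$ has an end in $Z$, and $u_d$ has an end in $Z\cup U$.
With Step 1, this shows that $b$ vanishes on all edges that miss $U$. In particular, $U\neq\emptyset$.

\smallskip
\noindent\emph{Step 3: distinct $i,j\in U$ are non-adjacent and satisfy $f(i)=-f(j)$.}
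The paths $P_i$ and $P_j$ share an initial segment containing $rs$. They then continue disjointly for $m$ and $m'$ edges, where we may assume $1\leqslant m\leqslant m'$. Let $\by,\by',\by^*$ be the last vectors given by Lemma~\ref{lem:path} for $P_i$, $P_j$, and the common segment. Let $\bz,\bz'$ be the vectors of the two edges that leave this segment. Then
\[
(\by,\by')=q^{m+m'-2}(\bz+q\by^*,\bz'+q\by^*)=q^{m+m'-2}(1-q)<0.
\]
Hence $(f(i)+f(j))^2=(\bx_w,\by+\by')^2\leqslant2\lambda/q<4$, and so $f(i)=-f(j)$. Switching at $w$ if necessary, assume that $f(i)=1$.

Suppose that $i$ and $j$ are adjacent. If $m'\geqslant2$, extend $P_i$ through $j$ and $j^-$. The values of $b$ along this path are $0,\dots,0,1,-1,1$, contrary to $(*)$. If $m'=1$, put $c=i^-=j^-$. The vectors $\bx_{ci}-\bx_{cj}$ and $\bx_w+\bx_{ji}$ have squared norms $2\lambda-2$ and $2\lambda+2$, and inner product $4$. This gives $\lambda^2\geqslant5$, which is false.

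\smallskip
By Step 3, $U$ has one or two elements. If $U=\{i\}$, add to $H$ a new end-edge at $i$. If $U=\{i,j\}$, add the edge $ij$. By Step 2, the resulting simple graph $H'$ satisfies $G=\LG^\pm(H')$. Since $r\notin U$, the edge $v$ is an end-edge of $H'$.
\end{proof}

Letting $q$ tend to $1$, we recover a part of \cite[Theorem 15]{GKMST}.

\begin{corollary}\label{cor:tree}
If a rooted graph satisfies $\lambda_1(\hat A(G,v))>-2$, then $(G,v)=(\LG(T),e)$ for a tree $T$ and an end-edge $e$.
\end{corollary}
\begin{proof}
By continuity, $(G,v)$ is $q$-admissible for $q$ close to $1$, and so it is graphic. As $B^\top B=A(G)+2I$ is nonsingular, $H$ has no cycle.
\end{proof}

\section{Hoffman's conjecture}\label{sec:Hof}

We now turn to Theorem~\ref{thm:main}. For trees we follow \cite{GKMST} in passing to the Laplacian matrix $L$ and applying the Perron--Frobenius theorem.

\begin{lemma}\label{lem:Lap}
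Let $(G,v)$ be a rooted graph, let $\mu,\delta>0$, and put $t=1-\mu+\delta$ and $M=A_t(G,v)+(2-\mu)I$.
\begin{enumerate}
\item If $M\succeq0$, then $(G,v)=(\LG(T),rs)$ for a tree $T$ in which $r$ has valency $1$.
\item If $(G,v)$ has this form, then $M$ has the same inertia as
\[
N=L(T-r)-\mu I+(\mu/\delta)E_{ss}.
\]
\item If $N\succeq0$, then every proper principal submatrix of $N$ is positive definite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the diagonal matrix with entry $\delta$ at $v$ and $\mu$ elsewhere. Then $M+D=\hat A(G,v)+2I$, so (i) follows from Corollary~\ref{cor:tree}.
For (ii), let $C$ be the square matrix obtained by deleting row $r$ from the oriented incidence matrix of $T$. Then $M=C^\top C-D$. With $X=CD^{-1/2}$, the matrix $M$ is congruent to $X^\top X-I$, while $N=\mu(XX^\top-I)$.
Finally, $N$ is irreducible and its off-diagonal entries are non-positive. So an eigenvector for $\lambda_1(N)$ has no zero entry, which gives (iii).
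\end{proof}

\begin{lemma}\label{lem:-2}
Let $H$ be a connected graph on $m+1$ vertices that has a cycle and an end-edge $e$. Then $\lambda_1(\LG^\pm(H))=-2$ and $\tau(\LG^\pm(H),e)=1+1/m$.
\end{lemma}
\begin{proof}
The columns of $B$ along a cycle are linearly dependent, which proves the first claim. Let $e=rs$, where $r$ has valency $1$, and let $C$ be obtained from $B$ by deleting row $r$. Then
\[
A_t(\LG^\pm(H),e)+2I=C^\top C-(t-1)E_{ee}.
\]
Column $e$ of $C$ is $\pm\be_s$, and the other columns span the hyperplane of vectors in $\R^m$ with coordinate sum zero. Hence the minimum of $\norm{C\bx}^2$ subject to $x_e=1$ is $1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tau=\tau(G,v)$. Since $G$ has an edge, $\lambda\geqslant1$. When $\lambda>2$, write $\lambda=q+q^{-1}$ with $q>1$.

(i) Suppose that $\lambda-1<t<t'<\tau$. Apply Lemma~\ref{lem:Lap} to $t$ and $t'$ with $\mu=2-\lambda$. We obtain singular matrices $N,N'\succeq0$ such that $N-N'$ is a positive multiple of $E_{ss}$. A nonzero vector in the kernel of $N$ must therefore vanish at $s$. This contradicts Lemma~\ref{lem:Lap}(iii).

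(ii) If $\tau>1$, then $(G,v)$ is $t$-admissible for $t$ slightly greater than $1$, and so it is graphic. Since $\lambda=2$, the graph $H$ has a cycle. Now apply Lemma~\ref{lem:-2}, in which $m\geqslant3$.

(iii) Suppose that $\tau\geqslant q^{-1}$. As $q^{-1}$ is a fixed point of \eqref{eq:rec}, Lemma~\ref{lem:pendant} shows that a path of any length can be attached at $v$ without changing the smallest eigenvalue. This contradicts Theorem~\ref{thm:JP}.

(iv) Suppose that $\tau>q$, and choose $t\in(q,\tau)$ with $t\neq\phi$. Then $\lambda_1(A_t(G,v))=-\lambda>-t-t^{-1}$, so $(G,v)$ is $t$-admissible. It is not graphic, because $\lambda>2$. By Theorem~\ref{thm:class}, it is $(\cY_{k,l},v_k)$ with $l\geqslant1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The case of one vertex is trivial. If $\lambda_1(G)\neq-2$, then $\tau(G,v)<1$ by Theorem~\ref{thm:main}. If $\lambda_1(G)=-2$, then \eqref{eq:Hof} fails exactly when $\hat A(G,v)+2I\succeq0$. By the proof of \cite[Theorem 13]{GKMST}, this holds exactly when $\hat A(G,v)+2I$ is the Gram matrix of integer vectors. Adding or deleting a coordinate supported at $v$ gives the stated condition. The last assertion follows from Theorem~\ref{thm:sharp}(iii), which is proved in Section~\ref{sec:ext}.
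\end{proof}

\section{The size of the gap}\label{sec:gap}

In this section $T$ is a tree with an end-edge $rs$, where $r$ has valency $1$. Children and descendants refer to $T-r$ rooted at $s$. For $0<\theta<\pi/2$, put
\[
\mu=2-2\cos\theta=2\sin\theta\tan(\theta/2).
\]
We apply Gaussian elimination to $L(T)-\mu I$ from the leaves inwards, as in \cite{JT}, and record the pivots by angles. This is a discrete version of the Pr\"ufer transformation.

We define angles $\alpha_i=\alpha_i(\theta)$ and $\gamma_J=\gamma_J(\theta)$ recursively. Let $J$ be a possibly empty set of children of one vertex. If $\alpha_j$ is defined and less than $\pi/2$ for each $j\in J$, define $\gamma_J\in[\theta/2,\pi/2)$ by
\begin{equation}\label{eq:gamma}
\tan\gamma_J=\tan(\theta/2)+\sum_{j\in J}\bigl(\tan\alpha_j-\tan(\theta/2)\bigr).
\end{equation}
If moreover $J$ is the set of all children of $i\neq s$, put $\alpha_i=\gamma_J+\theta$. Note that $\gamma_J\geqslant\alpha_j$ for $j\in J$.

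Whenever $\alpha_i$ is defined, the pivot $d_i$ at $i$ satisfies
\begin{equation}\label{eq:pivot}
d_i=\frac{\cos\alpha_i}{\cos(\alpha_i-\theta)},\qquad
\frac1{d_i}-1=\sin\theta\,\bigl(\tan\alpha_i-\tan(\theta/2)\bigr),
\end{equation}
the second formula being a consequence of the first when $d_i\neq0$. Indeed, by induction,
\[
d_i=1-\mu-\sum_{j\in J}\Bigl(\frac1{d_j}-1\Bigr)=\cos\theta-\sin\theta\tan\gamma_J.
\]
In particular, $\gamma_J$ is defined exactly when the principal submatrix of $L(T)-\mu I$ on $J$ and its descendants is positive definite. So an angle that is defined at $\psi$ is defined on all of $(0,\psi]$.

Call $i$ \textbf{unbranched} if $i$ and each of its descendants has at most one child. If there are $k$ of these vertices, including $i$, then $\alpha_i=(k+\frac12)\theta$.

\begin{lemma}\label{lem:mono}
The functions $\gamma_J(\theta)/\theta$ and $\alpha_i(\theta)/\theta$ are non-increasing. The second is strictly decreasing unless $i$ is unbranched.
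\end{lemma}
\begin{proof}
Let $\Phi(y)=(1+y^2)\arctan y$, which is strictly convex for $y\geqslant0$. For an angle $\gamma(\theta)\in(0,\pi/2)$ with tangent $y$, the inequality $(\gamma/\theta)'\leqslant0$ is equivalent to $\theta y'\leqslant\Phi(y)$. Put $y_0=\tan(\theta/2)$, $y_j=\tan\alpha_j>y_0$, and $y=\tan\gamma_J$. Then $\theta y_0'=\Phi(y_0)$. By \eqref{eq:gamma}, induction, and convexity,
\[
\theta y'\leqslant\Phi(y_0)+\sum_{j\in J}\bigl(\Phi(y_j)-\Phi(y_0)\bigr)\leqslant\Phi(y).
\]
The first inequality is strict if $(\alpha_j/\theta)'<0$ for some $j\in J$, and the second is strict if $|J|\geqslant2$. Since $\alpha_i/\theta=\gamma_J/\theta+1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The logarithmic derivative of $\tan(\theta/2)\cot(h\theta/2)$ is $1/\sin\theta-h/\sin(h\theta)$, which is negative on $(0,\pi/h)$. So the right side of \eqref{eq:theta} decreases from $1+1/h$ to $\lambda-1$, and $\theta$ is well defined. Put
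\[
\psi=\pi/h,\qquad\kappa=\theta/\psi,\qquad\omega=\kappa\pi/2,\qquad\nu=\tan\omega.
\]
By \eqref{eq:theta}, $t=1-\mu+\delta$ with $\delta=\tan(\theta/2)/\nu$. Since $t\leqslant1$, we have
\begin{equation}\label{eq:nu}
\mu/\delta=2\nu\sin\theta\geqslant1.
\end{equation}

Assume that $\lambda_1(A_t(G,v))\geqslant-2\cos\theta$. By Lemma~\ref{lem:Lap}, $(G,v)=(\LG(T),rs)$, the matrix $N$ is positive semidefinite, and all the angles $\alpha_i(\theta)$ are defined and less than $\pi/2$. Let $J$ be the set of children of $s$. By \eqref{eq:pivot}, the pivot of $N$ at $s$ is $(2\nu-W)\sin\theta$, where
\[
W=\tan\gamma_J(\theta)+\tan(\theta/2).
\]
Hence $W\leqslant2\nu$. We distinguish three cases, which reflect the position of $s$ relative to Fiedler's characteristic vertex or edge of $T$ \cite{F75}.

\smallskip
\noindent\emph{Case 1: $\alpha_j(\psi)$ is undefined for some $j\in J$.}
Then some proper descendant $i$ of $j$ has $\alpha_i(\psi)\geqslant\pi/2$. Lemma~\ref{lem:mono} gives $\alpha_i(\theta)\geqslant\omega$, so $\omega+\theta\leqslant\gamma_J(\theta)<\pi/2$. Since $\nu\tan\theta>1/2$ by \eqref{eq:nu}, we reach the contradiction
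\[
W>\tan(\omega+\theta)=\frac{\nu+\tan\theta}{1-\nu\tan\theta}>2\nu.
\]

\smallskip
\noindent\emph{Case 2: $\alpha_i(\psi),\alpha_j(\psi)\geqslant\pi/2$ for distinct $i,j\in J$.}
By \eqref{eq:gamma} and Lemma~\ref{lem:mono},
\[
W\geqslant\tan\alpha_i(\theta)+\tan\alpha_j(\theta)\geqslant2\nu.
\]
Equality must hold throughout. So $J=\{i,j\}$, both $i$ and $j$ are unbranched, and $\alpha_i(\psi)=\alpha_j(\psi)=\pi/2$. This means that $(T,rs)=(T_k,e_k)$ with $h=2k+1$.

\smallskip
\noindent\emph{Case 3: all $\alpha_j(\psi)$ with $j\in J$ are defined, and at most one is at least $\pi/2$.}
A star falls under Case 2, so $T$ is not a star. As $T$ has at least six edges, $\LG(T)$ contains one of the following induced subgraphs: a path on four vertices, two triangles sharing a vertex, or $K_5$ with a pendant vertex. Their smallest eigenvalues are $-\phi$, $(1-\sqrt{17})/2$, and the smallest root of $x^3-3x^2-5x+3$. All three are less than $-1.53$. Hence $\lambda>1.53$ and $\psi<0.7$. With $a=2-\lambda$, we obtain
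\begin{equation}\label{eq:c}
c:=\frac{a}{(1-a)\sin\psi}=\frac{2\tan(\psi/2)}{\lambda-1}<\frac{0.74}{0.53}<\frac1\psi .
\end{equation}

The number $a$ is an eigenvalue of $B^\top B$, and hence of $L(T)=BB^\top$. In $L(T)-aI$, eliminate all the vertices outside $J\cup\{s\}$. The matrix that remains is singular. It has diagonal entries $d_j$ on $J$, and its only nonzero off-diagonal entries are the entries $-1$ between $s$ and $J$. At most one $d_j$ is zero, and if one were, then the determinant would be $-\prod_{i\in J\setminus\{j\}}d_i\neq0$. So no $d_j$ is zero, and the last pivot vanishes:
\begin{equation}\label{eq:last}
a+\frac a{1-a}+\sum_{j\in J}\Bigl(\frac1{d_j}-1\Bigr)=0.
\end{equation}
By \eqref{eq:pivot}, some $j\in J$ has $\alpha_j(\psi)>\pi/2$. Put $J'=J\setminus\{j\}$, and write $\alpha_j(\psi)=\pi/2+\xi$ and $\gamma_{J'}(\psi)=\pi/2-\eta$, where $\xi,\eta\in(0,\pi/2)$. Then \eqref{eq:last} becomes $\cot\xi-\cot\eta=c$. Using $\sin\kappa x\geqslant\kappa\sin x$, \eqref{eq:c}, and \eqref{eq:nu}, we find that
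\[
\cot\kappa\xi-\cot\kappa\eta=\int_\xi^\eta\frac{\kappa\,dx}{\sin^2\kappa x}\leqslant\frac c\kappa<\frac1\theta<2\nu.
\]
By Lemma~\ref{lem:mono}, $\omega+\kappa\xi\leqslant\alpha_j(\theta)<\pi/2$ and $\gamma_{J'}(\theta)\geqslant\omega-\kappa\eta$. Therefore $0<\cot\kappa\xi-\nu<\cot\kappa\eta+\nu$, and
\begin{align*}
W=\tan\alpha_j(\theta)+\tan\gamma_{J'}(\theta)
&\geqslant\tan(\omega+\kappa\xi)+\tan(\omega-\kappa\eta)\\
&=2\nu+\frac{1+\nu^2}{\cot\kappa\xi-\nu}-\frac{1+\nu^2}{\cot\kappa\eta+\nu}>2\nu.
\end{align*}
This is a contradiction.

\smallskip
It remains to show that $(T_k,e_k)$ gives equality. At $\psi=\pi/(2k+1)$, both children of $s$ have pivot zero, and the vertices outside $J\cup\{s\}$ have positive pivots. The $3\times3$ matrix left on $J\cup\{s\}$ has one positive, one zero, and one negative eigenvalue. So $2-2\cos\psi$ is the smallest nonzero eigenvalue of $L(T_k)$, that is, $h=2k+1$. At $\theta$, both children have angle $\omega$, and so $W=2\nu$. Thus $N$ is positive semidefinite and singular, and Lemma~\ref{lem:Lap} gives equality.
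\end{proof}

\begin{remark}
Some lower bound on the number of vertices is needed. For an end of the path on three vertices we have $h=4$ and $\lambda_1(\hat A)=-2\cos(\pi/7)$, whereas $2\sin(\pi/7)\tan(2\pi/7)>1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Suppose that $h\to\infty$ and that $\theta\in(0,\pi/h)$ satisfies $2\sin\theta\tan(h\theta/2)=1+o(1)$. Then $\pi-h\theta=(4+o(1))\theta$, and so
\begin{equation}\label{eq:asym}
2\cos\theta-2\cos(\pi/h)=(8\pi^2+o(1))\,h^{-3}.
\end{equation}

For the upper bound, take $(\LG(T_k),e_k)$ if $n=2k+1$. If $n=2k+2$, attach a second end-edge to $T_k$ at $s$. The argument just given shows that $h=2k+1$ still holds. By Lemma~\ref{lem:Lap} with $\delta=\mu$, the smallest eigenvalue of $\hat A$ is $-2\cos\theta$, where $\theta\in(0,\pi/h)$ solves $2\sin\theta\tan(h\theta/2)=1-\mu/(1-\mu)$. In both cases \eqref{eq:asym} applies.

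For the lower bound, let $n>8$. First let $G$ be the line graph of a tree. Its algebraic connectivity is at least $2-2\cos(\pi/(n+1))$ by \cite{F73}, so $3\leqslant h\leqslant n+1$. The gap supplied by Theorem~\ref{thm:gap} is a positive continuous function of $h$, and the bound follows from \eqref{eq:asym}.

Otherwise, Corollary~\ref{cor:tree} shows that the gap is at least $\lambda_1(G)+2$. By \cite[Theorems 2 and 6]{GKMST}, $A(G)+2I=X^\top X$, where $X$ is a nonsingular matrix obtained by signing the incidence matrix of a unicyclic graph or of a tree with a double edge. Solving $X\bx=\be_i$ along the path from $i$ to the cycle, and then around the cycle, we see that the entries of $X^{-1}$ lie in $\{0,\pm\frac12,\pm1\}$. Hence $\lambda_1(G)+2\geqslant n^{-2}$, which suffices.
\end{proof}

\section{Extremal graphs}\label{sec:ext}

Most of the examples for Theorem~\ref{thm:sharp} come from one construction. Given a rooted graph $(F,u)$, take a disjoint copy $(F',u')$ and a new vertex $v$, and add the $(+)$-edges $uu'$, $uv$, and $u'v$. We call the result $(G,v)$ the \textbf{double} of $(F,u)$.

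\begin{lemma}\label{lem:double}
If $\lambda_1(\hat A(F,u))=-\lambda$, then the double satisfies $\lambda_1(G)=-\lambda$ and $\tau(G,v)\geqslant\lambda-1$.
\end{lemma}
\begin{proof}
Note that $\lambda\geqslant1$. Let $Q$ be the quadratic form of $\hat A(F,u)+\lambda I$. The quadratic form of $A_t(G,v)+\lambda I$ is
\[
Q(\bx|_F)+Q(\bx|_{F'})+(x_u+x_{u'}+x_v)^2+(\lambda-1-t)x_v^2.
\]
It is non-negative for $t\leqslant\lambda-1$, and it vanishes at $(\bz,-\bz,0)$ whenever $Q(\bz)=0$.
\end{proof}

The next proof adapts Shearer's greedy construction of caterpillars \cite{Sh} and the rowing graphs of Jiang and Polyanskii \cite{JP}.

\begin{lemma}\label{lem:dense}
Every $\lambda>\lambda^*$ lies in the closure of the set of numbers $-\lambda_1(\hat A(F,u))$, where $F$ ranges over the connected unsigned graphs.
\end{lemma}
\begin{proof}
Write $\lambda=q+q^{-1}$ with $q>1$. We construct unsigned rooted graphs $(F_n,u_n)$ for which $A(F_n)+\lambda I$ is positive definite. Let $d_n$ be the minimum of the corresponding quadratic form over the vectors with entry $1$ at $u_n$, and let $\bz_n$ be the minimiser. We shall arrange, for some constant $d<1$ and all $n\geqslant1$, that
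\begin{equation}\label{eq:greedy}
q^{-1}<d_n\leqslant d,\qquad\norm{\bz_{n+1}}\geqslant\norm{\bz_n}/d_n .
\end{equation}
This suffices. Indeed, $\lambda_1(F_n)\leqslant-\lambda+d_n/\norm{\bz_n}^2$, and the right side tends to $-\lambda$. Also $A_{d_n}(F_n,u_n)+\lambda I\succeq0$. By Lemma~\ref{lem:pendant} and \eqref{eq:rec}, attaching a long path at $u_n$ therefore gives $(F,u)$ with
\[
-\lambda\leqslant\lambda_1(\hat A(F,u))\leqslant\lambda_1(F_n).
\]
In both cases below, new vertices are attached to $F_n$ only at $u_n$. So $\bz_{n+1}$ restricts on $F_n$ to $x\bz_n$, where $x$ is its entry at $u_n$.

\smallskip
\noindent\emph{Case 1: $q\geqslant2$.}
Let $F_0$ be a single vertex. To form $F_{n+1}$, join a new root $u_{n+1}$ to $u_n$ and to $m$ new leaves. Then $|x|=1/d_n$ and $d_{n+1}=\lambda-1/d_n-m/\lambda$. The latter exceeds $q^{-1}$ when $m=0$. Take the largest $m$ for which it does. Then $d_{n+1}\leqslant q^{-1}+\lambda^{-1}\leqslant9/10$.

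\smallskip
\noindent\emph{Case 2: $q<2$.}
We first find $F_0$ with $q^{-1}<d_0<1$. If $q\leqslant5/4$, take the path on four vertices rooted at an inner vertex. Here $d_0=\lambda-1/\lambda-\lambda/(\lambda^2-1)$. This increases with $q$, equals $q^{-1}$ at $q=\rho^{1/2}$, and is less than $1$ at $q=5/4$.
If $q>5/4$, take cliques $K_{a+1}$ and $K_{b+1}$ meeting in the root, so that
\[
d_0=\lambda-\frac a{a+\lambda-1}-\frac b{b+\lambda-1}.
\]
This exceeds $1$ for $a=b=1$, and it tends to $\lambda-2<1$ as $a,b\to\infty$. Raising $a$ or $b$ by one lowers it by at most $(\lambda-1)/(\lambda^2+\lambda)<1/5$. So some choice gives $q^{-1}<4/5<d_0<1$.

To form $F_{n+1}$, add a new root $u_{n+1}$ and $m$ further vertices, and let these form a clique with $u_n$. Put $R=1+m/(\lambda-1)$. Fix the entries $x$ at $u_n$ and $1$ at $u_{n+1}$, and minimise the quadratic form over the other entries. The result is
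\[
(d_n-1)x^2+(x+1)^2/R+\lambda-1.
\]
Let $\Delta=1/(1-d_n)-R$. If $\Delta>0$, this function of $x$ is strictly convex, and minimising it gives
\[
|x|=\frac1{1-(1-d_n)R}\geqslant\frac1{d_n},\qquad d_{n+1}=\lambda-1-\frac1\Delta .
\]
Thus $d_{n+1}>q^{-1}$ as long as $\Delta>1/(q-1)$. This holds for $m=0$, because $d_n>q^{-1}$. Take the largest $m$ for which it holds. Then $\Delta\leqslant\Delta_0:=1/(q-1)+1/(\lambda-1)$. Since
\[
(\lambda-2)\Delta_0=1-\frac1q+\frac{\lambda-2}{\lambda-1}<\frac12+\frac13,
\]
we obtain \eqref{eq:greedy} with $d=\lambda-1-1/\Delta_0<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) By the theorem of Hoffman quoted in the introduction, $-\lambda=\lambda_1(\hat A(F,u))$ for some connected graph $F$. Apply Lemma~\ref{lem:double} and Theorem~\ref{thm:main}(i).

(ii) Apply Lemma~\ref{lem:-2} to a triangle with an end-edge.

(iii) By Lemma~\ref{lem:dense}, it is enough to treat $\lambda=-\lambda_1(\hat A(F,u))>\lambda^*$ with $F$ unsigned. Write $\lambda=q+q^{-1}$ with $q>1$. Attach a path with $k$ edges at the root of the double of $(F,u)$. By Lemmas~\ref{lem:pendant} and~\ref{lem:double}, the new graph has smallest eigenvalue $-\lambda$, and the far end of the path has threshold at least $t_k$. Here $t_k$ is given by \eqref{eq:rec} with $t_0=\lambda-1>q^{-1}$, so $t_k\to q$. The matching upper bound is Theorem~\ref{thm:main}(iv), since $\cY_{k,l}$ has a triangle with exactly one $(-)$-edge and so is not switching equivalent to an unsigned graph.

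(iv) Use the orthonormal basis
\[
(\be_u-\be_{u'})/\sqrt2,\ \be_{w_0},\dots,\be_{w_l};\qquad(\be_u+\be_{u'})/\sqrt2,\ \be_{v_0},\dots,\be_{v_k}.
\]
In this basis $A_t(\cY_{k,l},v_k)$ is the direct sum of two tridiagonal matrices $M_1$ and $M_2$. Their diagonals are $(-1,0,\dots,0)$ and $(1,0,\dots,0,-t)$, and both have off-diagonal $(\sqrt2,1,\dots,1)$.

Put $\sigma=-\lambda_1(M_1)$. The first two pivots of $M_1+2I$ are $1$ and $0$, and a further row follows because $l\geqslant1$. So $\sigma>2$. The pivots of $M_1+\sqrt5I$ are $\sqrt5-1,\phi^{-1},\dots,\phi^{-1}$, so $\sigma<\sqrt5$. Write $\sigma=q+q^{-1}$ with $1<q<\phi$. The pivots of $M_2+\sigma I$ are
\[
\sigma+1,\ t_0,\ \dots,\ t_{k-1},\ t_k-t,
\]
where $t_0=\sigma-2/(\sigma+1)$ and $t_{j+1}=\sigma-1/t_j$. Since $q<\phi$, we have $t_0>q$, and so $t_0>t_1>\dots>q$. Hence $\lambda=\sigma$ and $\tau(\cY_{k,l},v_k)=t_k\in(q,t_0]$.
\end{proof}

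\end{document}
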